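\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On L-shaped point set embeddings of trees: \\ non-embeddability by counting boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{L-shaped} embedding, a tree is drawn without crossings on given points, using one horizontal and one vertical segment per edge.
M\"utze and Scheucher proved that $n$~points do not always suffice for a tree with $n$~vertices and maximum degree~4.
They exhibited an unordered tree with 13~vertices and an infinite family of ordered trees.
We give short proofs of both results, based on one elementary crossing lemma.
For the infinite family, a direct count replaces a long case analysis, and it shows that these trees may need $10n/9-O(1)$ points.
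We also show that the trees of this family become embeddable when the cyclic orders are dropped, contrary to a conjecture of M\"utze and Scheucher.
\end{abstract}

\section{Introduction}

Consider a tree of maximum degree at most~4 and a set of points, no two of them on a common horizontal or vertical line.
An \emph{L-shaped embedding} places the vertices on distinct points and draws each edge as one horizontal and one vertical segment, so that edges meet only in common endpoints.
If the tree is \emph{ordered}, then the drawing must also respect a given cyclic order of the edges at every vertex.

Di~Giacomo et al.~\cite{DFFGK} proved that a tree with $n$~vertices can be embedded in any set of about $n^2$~points.
This bound was lowered to $O(n^{1.585})$ by Aichholzer, Hackl, and Scheucher~\cite{AHS}, and to $O(n^{1.55})$ by Biedl et al.~\cite{BCDJL}.
The question whether $n$~points are always enough was answered negatively by M\"utze and Scheucher~\cite{MS}.
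They also gave the first infinite family of ordered counterexamples, after a single one had been found in~\cite{BCDJL}.

\subsection{Our results}

We reprove these two main results of~\cite{MS}.
Both concern the following point sets.

\begin{definition}[Staircase~\cite{MS}]
The \emph{$(a_1,\ldots,a_k)$-staircase} is made up of $k$~groups of points, called \emph{boxes}.
Box~$i$ consists of $a_i$~points that ascend from left to right, and it lies entirely above and to the left of box~$i+1$.
\end{definition}

The tree~$T_{13}$ consists of a vertex~$Y$ with three neighbors, each of which is adjacent to three leaves.

\begin{theorem}[{\cite[Theorem~2]{MS}}]
\label{thm:T13}
There is no L-shaped embedding of the unordered tree~$T_{13}$ in the $(2,2,2,1,2,2,2)$-staircase.
\end{theorem}

To build the ordered tree~$T_r^*$, start with a path $X_0,\ldots,X_{r+1}$.
For $1\le i\le r$, give~$X_i$ two new neighbors $X_i',X_i''$, so that the counterclockwise order around~$X_i$ is $X_{i-1},X_i',X_i'',X_{i+1}$.
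Then attach three leaves to each of $X_0$, $X_{r+1}$, $X_i'$, and~$X_i''$.
This tree has $n=9r+8$ vertices.

\begin{theorem}
\label{thm:Tr}
Let $r\ge 2$.
If the ordered tree~$T_r^*$ has an L-shaped embedding in a $(2,\ldots,2)$-staircase, then this staircase has at least $10r$~points.
In particular, for even $r\ge 10$ there is no such embedding in the $(2,\ldots,2)$-staircase with $n=9r+8$ points.
\end{theorem}

The last sentence is~\cite[Theorem~6]{MS}.
To our knowledge, the stronger statement that linearly many extra points are needed is new.

It is conjectured in~\cite{MS} that the last sentence also holds for the underlying unordered tree.
As a complement, which is not needed for the two proofs, we show that it does not.

\begin{theorem}
\label{thm:unordered}
For every even $r\ge 4$, the unordered tree underlying~$T_r^*$ has an L-shaped embedding in the $(2,\ldots,2)$-staircase with $9r+8$ points.
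\end{theorem}

\subsection{Related work}

The only earlier proofs of the two non-embeddability results that we know are those in~\cite{MS}.
We use no result of that paper without proof, but we borrow several ideas from it:
two vertices of degree~4 cannot share a box, a union of boxes of size~2 has an even number of points, and the central path of~$T_r^*$ is drawn either monotonically or as a double spiral.
Our division of the edges into two types is the usual one for two-page book embeddings~\cite{BK}.

For~$T_r^*$, the argument in~\cite{MS} traces which leaf shares a box with each~$X_i$.
In the monotone case, this leads to six kinds of blocking curves, to sequences of such curves, and to a further distinction of six cases.
The spiral is treated by a separate argument.
We never ask where these leaves come from.
Instead, we cut the staircase at $X_1,\ldots,X_r$ and bound the size of each piece, and one count handles both shapes of the path.

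For~$T_{13}$ the original proof is already fairly short, and the gain is smaller.
We keep its two cases and its idea of counting the points on one side of~$Y$.
The crossing lemma replaces its preparatory lemmas and its inspection of particular boxes, and both cases end in the same contradiction.
We do not revisit the exhaustive computer searches or the 10-vertex ordered example of~\cite{MS}.

\subsection{Outline of this paper}

Section~\ref{sec:key} contains the crossing lemma.
Theorems~\ref{thm:T13}, \ref{thm:Tr}, and~\ref{thm:unordered} are proved in Sections~\ref{sec:T13}, \ref{sec:Tr}, and~\ref{sec:unordered}, and Section~\ref{sec:open} lists two remaining questions.

\section{Key lemma}
\label{sec:key}

Fix an L-shaped embedding of a tree in a staircase whose boxes have at most two points, and identify each vertex with its point.
We write $U\prec V$ if the box of~$U$ comes before the box of~$V$, and $U\preceq V$ if the two boxes may also coincide.

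An edge is \emph{forward} at its endpoint~$V$ if it is attached to the right or bottom of~$V$, and \emph{backward} if it is attached to the top or left.
A forward edge of~$V$ leads to a vertex $W\succeq V$, and a backward edge to a vertex $W\preceq V$.
A vertex has at most two edges of each sort, and exactly two if its degree is~4.

An edge~$UV$ with $U\prec V$ has one of two \emph{types}.
It is \emph{upper} if it joins the right of~$U$ to the top of~$V$, and \emph{lower} if it joins the bottom of~$U$ to the left of~$V$.
It \emph{spans} the boxes strictly between those of~$U$ and~$V$, and the vertices in them.
Two edges from one vertex to later boxes have different types, and so do two edges from one vertex to earlier boxes.

Reflection in the descending diagonal exchanges the two types.
Reflection in the ascending diagonal reverses~$\prec$ and exchanges forward and backward.
Hence every part of the next lemma has a reversed version, which we use without further comment.

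\begin{lemma}
\label{lem:key}
The embedding has the following properties.
\begin{enumerate}
\item[(a)] If two vertices in one box both have two backward edges, then they are joined by an edge that is backward at both.
No two vertices of degree~4 share a box.
\item[(b)] Let $AB$ be an edge and $A\prec V\prec B$, where $A$ has two forward edges.
Then no edge of the same type as~$AB$ joins~$V$ to a vertex $Z\preceq A$.
\item[(c)] If two forward edges of~$A$ span~$V$, then $V$ has no neighbor $Z\preceq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We view a box with two points as the rectangle having them as opposite corners.

(a) The top edge of the lower vertex and the left edge of the upper vertex both reach the top left corner of the box, so they are the same edge.
If both vertices had degree~4, then the bottom right corner would give a second edge between them.

(b) By symmetry, suppose that $AB$ and~$ZV$ are both upper.
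If $Z$ is higher than~$A$, then the vertical segment of~$ZV$ crosses the horizontal segment of~$AB$.
If $Z=A$, then the two edges overlap.
Otherwise $Z$ is the lower point in the box of~$A$, and $ZV$ meets the bottom edge of~$A$ in the bottom right corner of this box.

(c) The two edges have different types, so (b) excludes both types for~$ZV$.
\end{proof}

\section{Proof of Theorem~\ref{thm:T13}}
\label{sec:T13}

Suppose that there is an embedding.
By symmetry, $Y$ has two backward edges and one forward edge.
By Lemma~\ref{lem:key}(a), the backward edges lead to vertices $X_1\prec X_2\preceq Y$, and the forward edge leads to a vertex $X_3\succ Y$.
Call a leaf forward or backward according to its edge at the adjacent~$X_i$.
Then $X_1$ has two backward leaves and one forward leaf~$L$.

We claim that $X_1$ and its two backward leaves are the only vertices $V\preceq X_1$.
This is a contradiction, because no initial sequence of boxes has exactly three points.

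\paragraph{Case 1:} $X_2\prec Y$.
The vertex~$X_3$ and its two forward leaves come after the box of~$Y$, so at most seven points come before this box.
The edges $X_1Y$ and~$X_2Y$ have different types.
If the forward leaf of~$X_2$ were $\succeq Y$, then its edge would have the type of~$X_1Y$, contradicting Lemma~\ref{lem:key}(b) with $A=Y$.
So the points before the box of~$Y$ are used up by~$X_1$, its two backward leaves, $X_2$, and the three leaves of~$X_2$.
Hence $L\succeq Y$, and both forward edges of~$X_1$ span~$X_2$.
By Lemma~\ref{lem:key}(c), all leaves of~$X_2$ are $\succ X_1$, which proves the claim.

\paragraph{Case 2:} $X_2$ and~$Y$ share a box.
By Lemma~\ref{lem:key}(a), the edge~$X_2Y$ is backward at both ends, so $X_2$ has two forward leaves and one backward leaf~$M$.
Counting $X_3$ and its forward leaves as well, at least five points come after this box of size~2, so at most four come before it.
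These are used up by~$X_1$, its two backward leaves, and~$M$.
Hence $X_1L$ spans~$X_2$.
As $X_2Y$ occupies the top of one endpoint and the left of the other, $MX_2$ and~$X_1Y$ have different types.
So $MX_2$ has the type of~$X_1L$, and Lemma~\ref{lem:key}(b) gives $M\succ X_1$, which proves the claim.
\qed

\section{Proof of Theorem~\ref{thm:Tr}}
\label{sec:Tr}

Fix an embedding of~$T_r^*$ in a $(2,\ldots,2)$-staircase.
We call the path $X_1,\ldots,X_r$ the \emph{spine}.
The other $2r+2$ vertices of degree~4, including $X_0$ and~$X_{r+1}$, are the \emph{hubs}.
Each hub is adjacent to one spine vertex and three leaves.
By Lemma~\ref{lem:key}(a), all spine vertices and hubs lie in different boxes.

A \emph{run} is a possibly empty sequence of consecutive boxes without a spine vertex.
Removing the $r$~boxes of the spine leaves $r+1$ runs, which we call \emph{gaps}.
A run is \emph{large} if it has at least twice as many boxes as hubs.

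\begin{lemma}
\label{lem:gaps}
All gaps are large, except possibly for one gap that contains at most four hubs.
\end{lemma}

The theorem follows at once.
The exceptional gap has at least one box per hub, so it is at most four boxes short of being large.
The total number of boxes is therefore at least
\[
r+2(2r+2)-4=5r.
\]

To prove Lemma~\ref{lem:gaps}, we say that a leaf \emph{escapes} from a run if its hub lies in the run but the leaf does not.
If at most one leaf escapes from a run with $k$~hubs, then the run contains at least $4k-1$ vertices and thus at least $2k$~boxes, so it is large.
This gives two criteria.

\begin{lemma}
\label{lem:large}
The following runs are large:
\begin{enumerate}
\item[(a)] every gap that is bounded by two adjacent spine vertices;
\item[(b)] every run whose hubs have no neighbor after the run, and every run whose hubs have no neighbor before the run.
\end{enumerate}
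\end{lemma}

\begin{proof}
Note that the edge from a hub to the spine leaves every run containing the hub.

(a) By symmetry, the edge between the two spine vertices is upper.
By Lemma~\ref{lem:key}(b), applied at both of its ends, all edges leaving the gap are lower.
A hub with an escaping leaf therefore has exactly two edges leaving the gap, namely one lower edge in each direction.
If there were two such hubs $H\prec H'$, then the lower forward edge of~$H$ and the lower backward edge of~$H'$ would violate Lemma~\ref{lem:key}(b).
So at most one leaf escapes.

(b) By symmetry, consider a run~$R$ whose hubs have no neighbor after~$R$.
We use induction on the number of boxes.
If no leaf escapes, then $R$ is large.
Otherwise, let $H$ be the last hub with an escaping leaf.
The edges from~$H$ to this leaf and to the spine end before~$R$, so they are the two backward edges of~$H$, and no other leaf of~$H$ escapes.
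Split~$R$ into the run~$R_1$ of boxes before the box of~$H$ and the remaining run~$R_2$.
By Lemma~\ref{lem:key}(c) with $A=H$, no vertex in~$R_1$ has a neighbor after~$R_1$.
Consequently, $R_1$ is large by induction, and only one leaf escapes from~$R_2$.
So both parts are large, and hence so is~$R$.
\end{proof}

By Lemma~\ref{lem:large}(b), the first and the last gap are large.
For the other gaps we need the shape of the spine.
Write $e_i=X_iX_{i+1}$ for $1\le i<r$.
For $1<i<r$, the edge~$e_i$ is the clockwise successor of~$e_{i-1}$ at~$X_i$.
After a rotation by $180^\circ$ if necessary, we have $X_1\prec X_2$.

\subsection[Case 1]{Case 1: $e_1$ is an upper edge}

The spine enters~$X_2$ at the top, so it leaves~$X_2$ on the right, enters~$X_3$ at the top, and so on.
Thus $X_1\prec X_2\prec\cdots\prec X_r$, and all remaining gaps are large by Lemma~\ref{lem:large}(a).

\subsection[Case 2]{Case 2: $e_1$ is a lower edge}

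The spine enters~$X_2$ on the left and leaves it at the top, then enters~$X_3$ on the right and leaves it at the bottom, and this pattern repeats.
So the types of the spine edges alternate, and the two spine edges at any~$X_i$ with $1<i<r$ are both forward or both backward.
From now on we use only these two properties, which are preserved by the reflections and by reversing the numbering of the spine.

Measure the length of an edge by the number of boxes it spans.
Consecutive spine edges have different lengths.
No~$e_i$ is shorter than both $e_{i-1}$ and~$e_{i+1}$.
Indeed, if, say, $X_i\prec X_{i+1}$, then we would have $X_{i+2}\prec X_i\prec X_{i+1}\prec X_{i-1}$, and $e_{i-1}$ and~$e_{i+1}$ would violate Lemma~\ref{lem:key}(b).
So the lengths increase up to some edge~$e_c$ and decrease afterwards.
By symmetry, $X_c\prec X_{c+1}$.
When we follow the spine away from~$e_c$ in either direction, each new vertex lies between the previous two.
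Omitting indices outside $\{1,\ldots,r\}$, we obtain
\[
\underbrace{X_c\prec X_{c-2}\prec\cdots\prec X_{c-3}\prec X_{c-1}}_{X_1,\ldots,X_c}
\;\prec\;
\underbrace{X_{c+2}\prec X_{c+4}\prec\cdots\prec X_{c+3}\prec X_{c+1}}_{X_{c+1},\ldots,X_r},
\]
where $X_{c-1}\prec X_{c+2}$ holds by Lemma~\ref{lem:key}(b) for $e_{c-1}$ and~$e_{c+1}$.
Let $G$ be the gap between the two groups; see Figure~\ref{fig:spiral}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.62,every node/.style={font=\small,inner sep=2pt}]
\draw[thick] (2,-2)--(2,-1)--(1,-1)--(1,-3)--(3,-3)--(3,0)--(0,0)--(0,-7)--(7,-7)--(7,-5)--(5,-5)--(5,-6)--(6,-6);
\foreach \t in {0,1,2,3,5,6,7} \fill (\t,-\t) circle (0.12);
\node[above left] at (0,0) {$X_4$};
\node[above left] at (1,-1) {$X_2$};
\node[below] at (2,-2.1) {$X_1$};
\node[above right] at (3.05,-3) {$X_3$};
\node[below left] at (4.95,-5) {$X_6$};
\node[below] at (6,-6.1) {$X_7$};
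\node[below right] at (7,-7) {$X_5$};
\draw[dashed] (3.35,-3.35) rectangle (4.65,-4.65);
\node at (4,-4) {$G$};
\end{tikzpicture}
\caption{The spine in Case~2, for $r=7$ and $c=4$.}
\label{fig:spiral}
\end{figure}

\emph{All gaps other than~$G$ are large.}
By symmetry, it suffices to consider a gap inside the first group.
If it is bounded by $X_1$ and~$X_2$, then Lemma~\ref{lem:large}(a) applies.
Otherwise it is bounded by $X_{i-2}$ and~$X_i$ for some $3\le i\le c$.
Then both spine edges at~$X_i$ span the gap, so it is large by Lemmas~\ref{lem:key}(c) and~\ref{lem:large}(b).

\emph{The gap~$G$ contains at most four hubs.}
Let $A$ be the last vertex of the first group with respect to~$\prec$.
We check that no other vertex of this group has a neighbor in~$G$.
There is nothing to check if $c=1$, so let $c\ge 2$ and $A=X_{c-1}$.
The forward edges of~$X_c$ both belong to the spine.
An edge from~$X_{c-2}$ to~$G$ would differ in type from~$e_{c-2}$, so together with~$e_{c-1}$ it would violate Lemma~\ref{lem:key}(b).
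The vertices~$X_i$ with $i\le c-3$ are spanned by both backward edges of~$A$, so Lemma~\ref{lem:key}(c) applies to them.
As $A$ has only two forward edges, at most two hubs in~$G$ are attached to the first group.
By symmetry, at most two are attached to the second group.

This proves Lemma~\ref{lem:gaps}, and with it Theorem~\ref{thm:Tr}.
\qed

\section{Proof of Theorem~\ref{thm:unordered}}
\label{sec:unordered}

Without the cyclic orders, the spine can be folded into two interleaved halves, so that two leaves escape from one gap.
Let $r=2k+2$, and name the spine vertices $A_1,\ldots,A_k,C,B_k,\ldots,B_0$ along the path, with $A_{k+1}=B_{k+1}=C$.
For $1\le i\le k$, choose a hub~$U_i$ at~$A_i$ and a hub~$W_i$ at~$B_i$, and let $Z$ be another hub at~$A_1$.
Denote the leaves of a hub~$H$ by $H^1,H^2,H^3$, and write $[P,Q]$ for a box with lower point~$P$ and upper point~$Q$.
Take the boxes
\[
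[B_0,Z^1],\ [Z^2,Z],\
\underbrace{[W_i^1,A_i],\ [U_i,U_i^2],\ [U_i^3,W_i^3],\ [W_i^2,W_i],\ [B_i,U_i^1]}_{\text{for } i=1,\ldots,k \text{ in turn}},\
[C,Z^3].
\]
Draw $ZZ^2$ and~$U_iU_i^2$ through the top left corner of their box, and $W_iW_i^2$ through the bottom right corner.
The other edges, for $1\le i\le k$, have the following types:
\begin{align*}
\text{upper:}&\quad Z^1Z,\ \ ZZ^3,\ \ A_iA_{i+1},\ \ U_iU_i^1,\ \ W_i^3W_i,\ \ W_iB_i;\\
\text{lower:}&\quad B_0B_1,\ \ ZA_1,\ \ B_iB_{i+1},\ \ W_i^1W_i,\ \ A_iU_i,\ \ U_iU_i^3.
\end{align*}
Three properties can be read off from these lists.
\begin{enumerate}
\item[(1)] No side of a vertex is used twice.
\item[(2)] Every box contains a leaf.
Every leaf is joined to the other point of its box, or is an upper point with an upper edge, or is a lower point with a lower edge.
\item[(3)] For two edges of the same type, the closed intervals of boxes between their endpoints are nested or share at most one box.
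If they are nested and have a common end box, then the longer edge ends there in a leaf.
\end{enumerate}
The last situation occurs for the pairs $(ZZ^3,A_kC)$, $(U_iU_i^1,W_iB_i)$, and $(W_i^1W_i,A_iU_i)$.

Now add the missing hubs one at a time.
Suppose that a hub~$H$ is to be attached to the unused right side of a spine vertex~$X$; the other three sides are symmetric.
Insert the boxes $[H^1,H],[H^2,H^3]$ directly after the box of~$X$.
Draw $XH$ and~$HH^3$ as upper edges, $HH^2$ as a lower edge, and $HH^1$ through the top left corner of its box.
This preserves (1)--(3), since any other upper edge from the box of~$X$ to a later box starts at the leaf in that box.

In the end all vertices are placed and all boxes are full.
By (1) and~(2), no two edges meet in the rectangle of a box, except in a common endpoint.
Outside these rectangles, upper and lower edges lie on opposite sides of the staircase, and edges of the same type are disjoint by (2) and~(3).
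So the drawing is an L-shaped embedding.
\qed

\section{Open problems}
\label{sec:open}

Are there infinitely many unordered trees that may need more points than they have vertices?
By Theorem~\ref{thm:unordered}, the pairs of trees and point sets proposed in~\cite{MS} do not settle this.
For ordered trees, Theorem~\ref{thm:Tr} gives the lower bound $10n/9-O(1)$, and we do not know how far other trees or point sets can raise the factor~$10/9$.

\begin{thebibliography}{DFF{\textsuperscript{+}}13}

\bibitem[AHS16]{AHS}
O.~Aichholzer, T.~Hackl, and M.~Scheucher.
Planar L-shaped point set embeddings of trees.
In \emph{Proc.\ EuroCG 2016}, Lugano, 2016.

\bibitem[BCD{\textsuperscript{+}}17]{BCDJL}
T.~Biedl, T.~M. Chan, M.~Derka, K.~Jain, and A.~Lubiw.
Improved bounds for drawing trees on fixed points with L-shaped edges.
In \emph{Proc.\ Graph Drawing 2017}. arXiv:1709.01456.

\bibitem[BK79]{BK}
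F.~Bernhart and P.~C. Kainen.
The book thickness of a graph.
\emph{J. Combin. Theory Ser. B}, 27(3):320--331, 1979.

\bibitem[DFF{\textsuperscript{+}}13]{DFFGK}
E.~Di~Giacomo, F.~Frati, R.~Fulek, L.~Grilli, and M.~Krug.
Orthogeodesic point-set embedding of trees.
\emph{Comput. Geom.}, 46(8):929--944, 2013.

\bibitem[MS20]{MS}
T.~M\"utze and M.~Scheucher.
On L-shaped point set embeddings of trees: first non-embeddable examples.
\emph{J. Graph Algorithms Appl.}, 24(3):343--369, 2020. arXiv:1807.11043.

\end{thebibliography}

\end{document}
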